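\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[includehead,includefoot,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\ssf}{\mathfrak{s}}
\newcommand{\zf}{\mathfrak{z}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\VF}{Vec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{theorem}{Theorem}[section]
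\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Lie algebras generated by additive group actions]{Lie algebras generated by additive group actions\\ on algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13N15, 14L30; \ Secondary 13A18, 14M25, 17B66}
\keywords{Additive group action, torus action, derivation, Lie algebra, valuation, Helly type theorem}

\begin{abstract}
Let $X$ be a normal variety of dimension $n\ge 2$. Arzhantsev, Liendo and Stasyuk determined when finitely many additive group actions on $X$ that are vertical with respect to a torus action generate a finite-dimensional Lie algebra. We give a criterion that needs neither verticality nor a torus. The Lie algebra is finite dimensional if and only if this holds for every $n$ of the actions, and also if and only if an explicit operator makes the boundary valuations of $X$ invariant in $n-1$ steps. Both numbers are optimal, and the first equivalence holds for arbitrary rational vector fields. We also extend the combinatorial criterion from root derivations to all homogeneous vertical derivations, which solves problems posed by Arzhantsev, Gaifullin and Lopatkin.
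\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero and $X$ be an irreducible normal variety over $\KK$. An action $\alpha\colon\GA\times X\to X$ of the additive group gives a field embedding $\alpha^*\colon\KK(X)\to\KK(X)(t)$. Its \emph{infinitesimal generator} is the regular vector field $f\mapsto\frac{d}{dt}\alpha^*f|_{t=0}$. Given actions $\alpha_1,\ldots,\alpha_m$ with generators $\DD=\{D_1,\ldots,D_m\}$, we ask when the Lie algebra $\Lie(\DD)$ generated by $\DD$ over $\KK$ is finite dimensional. For affine $X$ this happens exactly when the actions generate an algebraic subgroup of $\Aut(X)$, see \cite[Theorem~A]{KZ} and also \cite{CD}.

Suppose that a torus $\TT$ with character lattice $M$ acts faithfully on $X$. A homogeneous derivation is \emph{vertical} if it annihilates $K_0=\KK(X)^\TT$, and \emph{horizontal} otherwise. Building on Demazure's work \cite{De}, Arzhantsev, Liendo and Stasyuk \cite{ALS} showed that vertical $\GA$-actions on a semiaffine variety are given by \emph{root derivations} $\chi^u\mapsto\phi\,\rho(u)\chi^{u+e}$. Here $\phi\in K_0$ and $e$ is a Demazure root of a fan, associated with the ray $\rho$. Their main result \cite[Theorem~5.1]{ALS} answers our question for root derivations in terms of the cyclic subsets of $\DD$; see also \cite{AZ} for affine toric varieties. Later Arzhantsev, Gaifullin and Lopatkin \cite{AGL} treated derivations of a polynomial ring that are homogeneous for the fine grading, assuming that none of them is locally nilpotent. Solvable Lie algebras are studied in \cite{CDR,Za}, and a decision algorithm for polynomial vector fields with rational coefficients in at most two variables is given in \cite{Pl}. We know of no earlier criterion that covers horizontal actions in arbitrary dimension.

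Our main result applies to all additive group actions. For a valuation $v$ of $\KK(X)$ we define a valuation $\tilde v$ of $\KK(X)(t)$ by $\tilde v(\sum f_kt^k)=\min_k v(f_k)$, and we put
$$
\pi_i(v)=\tilde v\circ\alpha_i^*,\qquad \pi=\pi_m\circ\ldots\circ\pi_1 .
$$
For a regular function $f$ we simply have $\pi_i(v)(f)=\min_k v(D_i^kf)$. Fix any normal completion $\overline X$ of $X$. The \emph{boundary valuations} are the finitely many valuations $\ord_Z$, where $Z$ is a prime divisor of $\overline X$ disjoint from $X$. The following theorem is proved, in a finer form, as Theorem~\ref{main}.

\begin{theorem*}
Let $\DD$ be the set of infinitesimal generators of finitely many $\GA$-actions on a normal variety $X$ of dimension $n\ge2$. The following conditions are equivalent.
\begin{enumerate}[$(i)$]
\item The Lie algebra $\Lie(\DD)$ is finite dimensional.
\item Every subset of $\DD$ with at most $n$ elements generates a finite-dimensional Lie algebra.
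\item For every boundary valuation $v$, the valuation $\pi^{n-1}(v)$ is fixed by $\pi_1,\ldots,\pi_m$.
\end{enumerate}
For each $n$, the numbers $n$ in $(ii)$ and $n-1$ in $(iii)$ are the smallest possible.
\end{theorem*}

On the affine space, condition $(iii)$ gives a finite test by linear algebra and an optimal degree bound, see Corollary~\ref{affine}. The equivalence of $(i)$ and $(ii)$ does not even need group actions. In Theorem~\ref{helly} we prove it for arbitrary derivations of a field of transcendence degree $n$.

Our second result keeps the combinatorial form of the criterion in \cite{ALS}, but drops the assumption that the derivations come from $\GA$-actions. Theorem~\ref{vertical} decides finite-dimensionality for every finite set of homogeneous vertical derivations, and Proposition~\ref{structure} describes the Lie algebras that occur. This solves Problems~1 and~2 of \cite{AGL}, on polynomial and Laurent polynomial rings, and the analogous problem posed there for affine toric varieties.

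Several ideas in the proofs have earlier sources. The operators $\pi_i$ are Sumihiro's construction of invariant valuations \cite{Su}. The deformation of a valuation in Section~\ref{s4} is an infinitesimal version of Berkovich's homotopies along shrinking subgroups \cite[Chapter~6]{Be}. The plan of obtaining a global fixed point from a dimension bound follows Farb's use of Helly's theorem \cite{Fa}.

\medskip

Section~\ref{s2} collects preliminary facts, and Section~\ref{s3} describes how a $\GA$-action transforms valuations. Section~\ref{s4} deals with arbitrary derivations of a field. The equivalences in the theorem above are proved in Section~\ref{s5}. Section~\ref{s6}, which is independent of the preceding ones, treats homogeneous vertical derivations. Applications and the examples proving optimality are in Section~\ref{s7}.

\section{Valuations and derivations}\label{s2}

\subsection{Valuations}

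By a \emph{valuation} of a field $F\supseteq\KK$ we mean a real valuation that is zero on $\KK^*$. The trivial valuation is allowed, and $v(0)=\infty$. A valuation of a domain is a valuation of its field of fractions. Every valuation extends to any larger field. Since nonzero elements with distinct values are linearly independent, a valuation takes finitely many values on a finite-dimensional $\KK$-subspace.

A derivation $D\in\Der_\KK(F)$ is \emph{logarithmic at $v$} if $v(Df)\ge v(f)$ for all $f\in F$. It suffices to check this on a subring with field of fractions $F$. The derivations logarithmic at $v$ form a Lie algebra. The \emph{rank} of a subspace $L\subseteq\Der_\KK(F)$ is $\rk L=\dim_F FL$. It is the supremum of the ranks of the matrices $(D_if_j)$ with $D_i\in L$ and $f_j\in F$, so it does not increase on restriction to an $L$-stable subfield.

For a domain $A\supseteq\KK$ and variables $z=(z_1,\ldots,z_p)$, let $A\{z\}\subseteq A[[z]]$ be the subring of series whose coefficients span a finite-dimensional $\KK$-space. We need a form of Gauss's lemma.

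\begin{lemma}\label{gauss}
Let $v$ be a valuation of $A$ and $\sigma\in\RR_{\ge0}^p$. Then $\sum a_\nu z^\nu\mapsto\min_\nu\big(v(a_\nu)+\sigma\cdot\nu\big)$ is a valuation of $A\{z\}$.
\end{lemma}

\begin{proof}
The minimum exists because $v(a_\nu)$ takes finitely many values and, by Dickson's lemma, every subset of $\ZZ_{\ge0}^p$ has finitely many minimal elements. Only multiplicativity needs a proof. For two nonzero series, let $\nu$ and $\nu'$ be the lexicographically first exponents at which the minima are attained. In the coefficient of $z^{\nu+\nu'}$ in the product, the term coming from $(\nu,\nu')$ has smaller value than all the others. So the value of the product is at most the sum of the values. The opposite inequality is clear.
\end{proof}

\begin{lemma}\label{bounded}
Let $D_1,\ldots,D_m\in\Der_\KK(F)$ and $a\in F$. Let $V$ be the smallest $\KK$-subspace that contains $a$ and is stable under all $D_j$. If every valuation of $F$ is bounded below on $V$, then $\dim V<\infty$.
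\end{lemma}

\begin{proof}
We may assume that $F=\KK(V)$. If $V$ contained infinitely many algebraically independent elements $b_1,b_2,\ldots$, there would be a valuation with $v(b_i)=-i$. Hence $V$ contains a finite transcendence basis $b_1,\ldots,b_p$ of $F$. Let $F'$ be the subfield generated over $\KK$ by $a$, the $b_i$ and the $D_jb_i$. Each $D_j$ maps $\KK(b_1,\ldots,b_p)$ to $F'$. Differentiating minimal polynomials, we see that it maps $F'$ to $F'$. So $F=F'$ is finitely generated.

Choose a normal projective model $Y$ of $F$ and an affine open set $U\subseteq Y$ on which $a$ and all $D_j$ are regular. Then $V\subseteq\KK[U]$, and the elements of $V$ have poles of bounded order along the finitely many prime divisors outside $U$. So $V$ lies in the space of sections of a divisor on $Y$.
\end{proof}

A valuation of the function field of an $n$-dimensional variety is \emph{divisorial} if it is a positive multiple of $\ord_Z$ for a prime divisor $Z$ on some normal model. Equivalently, it is non-trivial and its residue field has transcendence degree $n-1$. We use the following result of Zariski, see \cite[Lemma~2.45]{KM}.

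\begin{lemma}\label{zariski}
Let $X_0$ be a complete variety and $w$ be a divisorial valuation of $\KK(X_0)$. Let $X_{k+1}$ be the blow-up of $X_k$ along the center of $w$. Then for some $k$ the local ring of $X_k$ along the center of $w$ is the valuation ring of $w$.
\end{lemma}

\subsection{Locally finite modules}

An operator or a Lie algebra acts \emph{locally finitely} on a vector space if the space is a union of finite-dimensional stable subspaces. For an action by derivations of an algebra it suffices to check this on generators. The next lemma goes back to Kac \cite{Ka} and Fernando \cite{Fe}.

\begin{lemma}\label{FK}
Let $V$ be a module over a finite-dimensional Lie algebra $\hf$. If $\hf$ is generated by elements acting locally finitely on $V$, then $\hf$ acts locally finitely on $V$.
\end{lemma}

\begin{proof}
Let $\hf_0$ be the span of the elements of $\hf$ that act locally finitely on $V$, and let $x$ be such an element. It acts on the Lie algebra $\mathfrak g=\hf\ltimes V$ as a locally finite derivation. Its generalized eigenspaces $\mathfrak g_\lambda$ form a grading, and its nilpotent part $x_n$ is a derivation. So we have the automorphisms $\exp(cx_n)$, $c\in\KK$, of $\mathfrak g$. For each homomorphism $\tau\colon(\KK,+)\to\KK^*$ we also have the automorphism acting on $\mathfrak g_\lambda$ by $\tau(\lambda)$. All of them preserve $\hf$ and $V$, hence also $\hf_0$.

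As $\KK^*$ is divisible, the homomorphisms $\tau$ separate the points of $\KK$. Therefore $\hf_0$ is graded and $x_n$-stable, so $[x,\hf_0]\subseteq\hf_0$. Thus $\hf_0$ is a subalgebra and $\hf_0=\hf$. Now $\hf$ has a basis of elements acting locally finitely, and the Poincar\'e--Birkhoff--Witt theorem gives the assertion.
\end{proof}

\subsection{Maps from a simplex}

For $m\ge2$ let $\Delta=\{t\in\RR_{\ge0}^m\mid\sum t_j=1\}$ and let $\Delta_j$ be the facet $t_j=0$. The following fact is classical in dimension theory.

\begin{lemma}\label{simplex}
Let $\psi\colon\Delta\to\RR^q$ be a continuous map whose image lies in a finite union of affine subspaces and round spheres of dimension at most $m-2$. Then $\psi(\Delta_1)\cap\ldots\cap\psi(\Delta_m)\ne\emptyset$.
\end{lemma}

\begin{proof}
The compact set $Y=\psi(\Delta)$ has covering dimension at most $m-2$. If the intersection is empty, the open sets $Y\setminus\psi(\Delta_j)$ cover $Y$. By the dimension bound they can be shrunk to an open cover $U_1,\ldots,U_m$ with $\bigcap U_j=\emptyset$, see \cite[Chapter~1]{En}. A subordinate partition of unity is a map $\lambda\colon Y\to\partial\Delta$, and $\lambda\circ\psi\colon\Delta\to\partial\Delta$ sends each facet to itself. Its restriction to $\partial\Delta$ is therefore homotopic both to the identity and to a constant map. This is impossible for a sphere.
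\end{proof}

\section{Additive group actions and valuations}\label{s3}

Let $\alpha$ be a $\GA$-action on a variety $X$ with infinitesimal generator $D$. As in the introduction, we put $\pi_\alpha(v)=\tilde v\circ\alpha^*$ for a valuation $v$ of $\KK(X)$.

\begin{lemma}\label{pi}
\begin{enumerate}[(1)]
\item If $v$ is invariant under the action, then $\pi_\alpha(v)=v$.
\item The derivation $D$ is logarithmic at $\pi_\alpha(v)$.
\item If $X'$ is an equivariant completion of $X$ and $v$ has center $Z$ on $X'$, then $\pi_\alpha(v)$ has center $\overline{\GA\cdot Z}$.
\item If $v$ is divisorial, then $\pi_\alpha(v)$ is divisorial or trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\ne p\in\KK(X)[t]$ we have $v(p(c))=\tilde v(p)$ for all but finitely many $c\in\KK$. To see this, divide $p$ by a coefficient of least value and pass to the residue field. Hence $\pi_\alpha(v)(f)$ is the value of $v$ on a general translate of $f$, which gives (1). Assertion (2) holds because $\alpha^*(Df)=\frac{d}{dt}\alpha^*f$ and $\frac{d}{dt}$ is logarithmic at $\tilde v$. The center of $\tilde v$ on $\GA\times X'$ is $\GA\times Z$, and (3) follows.

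In (4) the residue field of $\tilde v$ has transcendence degree $\dim X$. Since $\KK(X)(t)$ has transcendence degree one over $\alpha^*\KK(X)$, the residue field of $\pi_\alpha(v)$ has transcendence degree at least $\dim X-1$.
\end{proof}

Let $\VF(X)$ be the Lie algebra of regular vector fields on $X$. Extend $\alpha^*$ to an automorphism $\Phi$ of $\KK(X)(t)$ by $\Phi(t)=t$, and extend each $\xi\in\VF(X)$ by $\xi(t)=0$. Then $\Phi^{-1}\xi\Phi$ is a regular vector field on $\AF^1\times X$ that annihilates $t$. It is thus a polynomial in $t$ with coefficients in $\VF(X)$, and Taylor expansion gives
\begin{equation}\label{conj}
\Phi^{-1}\xi\,\Phi=\sum_{k\ge0}\frac{(-t)^k}{k!}(\ad D)^k\xi,\qquad\text{where the sum is finite.}
\end{equation}
In particular, a subalgebra of $\VF(X)$ containing $D$ is stable under the action $\alpha$.

\begin{definition}
A subalgebra $L\subseteq\VF(X)$ is \emph{bounded at $v$} if for every $f\in\KK(X)$ the valuation $v$ is bounded below on $Lf=\{\xi f\mid\xi\in L\}$.
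\end{definition}

\begin{lemma}\label{transfer}
Let $L\subseteq\VF(X)$ be a subalgebra containing $D$. If $L$ is bounded at $\pi_\alpha(v)$, then $L$ is bounded at $v$.
\end{lemma}

\begin{proof}
The valuation $u=\tilde v\circ\Phi$ of $\KK(X)(t)$ extends $\pi_\alpha(v)$, and $u(t)=0$. Given $f\in\KK(X)$, write $\Phi^{-1}f=p/q$ with $p,q\in\KK(X)[t]$. For $\xi\in L$ put $\xi'=\Phi^{-1}\xi\Phi$. Then
$$
v(\xi f)=u\big(\xi'(p/q)\big)=u(q\,\xi'p-p\,\xi'q)-2u(q).
$$
By \eqref{conj}, both $\xi'p$ and $\xi'q$ are sums of terms $t^k\eta(g)$, where $\eta\in L$ and $g$ is one of the finitely many coefficients of $p$ and $q$. By assumption, the values of $u$ on such terms have a lower bound independent of $\xi$.
\end{proof}

\section{A Helly type theorem}\label{s4}

In this section the derivations are not assumed to come from group actions.

\begin{theorem}\label{helly}
Let $F\supseteq\KK$ be a field of transcendence degree $n\le\infty$ and $\DD\subseteq\Der_\KK(F)$ be a finite set such that $r=\rk\Lie(\DD)$ is finite. Put $h=\max\{2,\min\{n,r+1\}\}$. If every subset of $\DD$ with at most $h$ elements generates a finite-dimensional Lie algebra, then $\Lie(\DD)$ is finite dimensional.
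\end{theorem}

Note that $r\le n$, so the rank is finite whenever $n$ is. We first prove a version for locally finite actions. The algebra in it need not be finitely generated.

\begin{proposition}\label{key}
Let $A$ be a $\ZZ_{\ge0}$-graded domain over $\KK$ and $E$ be the field of ratios of homogeneous elements of equal degree. Let $D_1,\ldots,D_m$, $m\ge2$, be degree preserving derivations of $A$ generating a Lie algebra $L$. Assume that for each $k$ the Lie algebra $\hf_k$ generated by the $D_j$ with $j\ne k$ is finite dimensional and acts locally finitely on $A$. If
$$
m>\trdeg E\qquad\text{or}\qquad m>\rk(L|_E)+1,
$$
then $L$ acts locally finitely on $A$.
\end{proposition}

\begin{proof}
Let $Q$ be the field of fractions of $A$ and $v$ be a valuation of $Q$. We are going to deform $v$ to a valuation that no $D_j$ decreases on homogeneous elements.

Choose a basis $\xi_{k,1},\xi_{k,2},\ldots$ of each $\hf_k$ and a corresponding block of variables $z_{k,1},z_{k,2},\ldots$. Consider the automorphism
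$$
\Phi=\Phi_1\circ\ldots\circ\Phi_m,\qquad \Phi_k=\exp(z_{k,1}\xi_{k,1})\circ\exp(z_{k,2}\xi_{k,2})\circ\ldots
$$
of $Q[[z]]$. Since each $\hf_k$ acts locally finitely, $\Phi(A)\subseteq A\{z\}$. A monomial in $z$ has \emph{multidegree} $d\in\ZZ_{\ge0}^m$ if its degree in the $k$-th block is $d_k$. For $0\ne a\in A$ let $c_d(a)$ be the least value of $v$ on the coefficients of $\Phi(a)$ at monomials of multidegree $d$. For $s\in[0,\infty]^m$ we define
\begin{equation}\label{vs}
v_s(a)=\min_d\big(c_d(a)+d\cdot s\big),\qquad\text{where } 0\cdot\infty=0.
\end{equation}
We have $v_s(a)\le c_0(a)=v(a)$. Setting the blocks with $s_k=\infty$ equal to zero and applying Lemma~\ref{gauss}, we see that $v_s$ is a valuation of $A$.

\smallskip

{\it Claim 1.} For every $f\in Q^*$ the function $s\mapsto v_s(f)$ is continuous on $[0,\infty]^m$.

\smallskip

It suffices to consider $f=a\in A$. The numbers $c_d(a)$ take finitely many values. Let $S(a)$ consist of the minimal elements of the sets $\{d\mid c_d(a)=c\}$, $c\in\RR$. This is a finite set containing $0$, and the minimum in \eqref{vs} may be taken over $S(a)$. This proves the claim. Note also that for $s\in(0,\infty)^m$ the minimum is attained only on $S(a)$.

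\smallskip

{\it Claim 2.} If $s_j=\infty$ and $s_k=0$ for some $k$, then $D_j$ is logarithmic at $v_s$.

\smallskip

A product of $p$ elements of $\hf_l$ is a linear combination of ordered monomials of degree at most $p$ in the chosen basis. Therefore
$$
v_s(a)=\min\Big(v(u_1\cdots u_ma)+\sum_l p_ls_l\Big),
$$
where $p_l\ge0$ and $u_l$ runs through all products of $p_l$ elements of $\hf_l$. Since $s_j=\infty$, only terms with $p_j=0$ and $u_j=1$ matter. For such a term we write
$$
u_1\cdots u_mD_j=u_1\cdots(u_kD_j)\cdots u_m+\sum_{l>k,\ l\ne j}u_1\cdots[u_l,D_j]\cdots u_m .
$$
We have $D_j\in\hf_l$ for all $l\ne j$. So $[u_l,D_j]$ is a sum of products of $p_l$ elements of $\hf_l$, while $u_kD_j$ is a product of $p_k+1$ elements of $\hf_k$. As $s_k=0$, we get $v(u_1\cdots u_mD_ja)+\sum p_ls_l\ge v_s(a)$. Thus $v_s(D_ja)\ge v_s(a)$.

\smallskip

{\it Claim 3.} Let $f_1,\ldots,f_q\in E^*$ and $P=\{(v_s(f_1),\ldots,v_s(f_q))\mid s\in[0,\infty]^m\}$. Then $P$ lies in a finite union of linear subspaces of dimension at most $\trdeg E$. It also lies in a finite union of affine subspaces of dimension at most $\rk(L|_E)$.

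\smallskip

The first assertion is the elementary part of the Bieri--Groves theorem \cite{BG}. Let $\trdeg E=e<q$, and fix a nonzero polynomial relation among each $e+1$ of the $f_i$. Under any valuation, two monomials of the relation have the same value. So on each point of $P$ every $e+1$ coordinates satisfy a non-trivial linear equation from a fixed finite list. A subspace on which every $e+1$ coordinates are dependent has dimension at most $e$.

For the second assertion write $f_i=a_i/b_i$ with $a_i,b_i\in A$. By the proof of Claim~1, finitely many hyperplanes cut $(0,\infty)^m$ into open chambers with the following property. On each chamber, and for each $a\in\{a_i,b_i\}_{i=1}^q$, the minimum in \eqref{vs} is attained at a single multidegree $d(a)$, which is constant on the chamber. There the map $s\mapsto(v_s(f_i))_i$ is affine, and its linear part is the integer matrix
$$
\Lambda=\big(d_k(a_i)-d_k(b_i)\big)_{k,i}.
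$$
The union of the chambers is dense in $[0,\infty]^m$. By Claim~1 it suffices to show that $\rk\Lambda\le\rk(L|_E)$.

Fix $s$ in the chamber, and let $\hat v$ be the valuation of $A\{z\}$ given by Lemma~\ref{gauss} with weight $s_k$ on the $k$-th block. Put $\theta_k=\sum_l z_{k,l}\,\partial/\partial z_{k,l}$. The operator $\theta_k-d_k(a)$ kills the terms of multidegree $d(a)$ in $\Phi(a)$ and multiplies the others by integers. Hence $\hat v(\theta_k\Phi(a)-d_k(a)\Phi(a))>\hat v(\Phi(a))$. It follows that the matrix
$$
J=\big(\theta_k\Phi(f_i)/\Phi(f_i)\big)_{k,i}
$$
has entries in the valuation ring of $\hat v$ and reduces to $\Lambda$ in the residue field. The characteristic is zero, so $\rk\Lambda\le\rk J$.

On the other hand, $\exp(-z\eta)\,\xi\exp(z\eta)=\exp(-z\ad\eta)\xi$ for $\xi,\eta\in L$. Differentiating the product that defines $\Phi$, we therefore obtain $\theta_k\Phi(f)=\Phi(\Xi_kf)$ for all $f\in Q$, where $\Xi_k\in L[[z]]$. Each row of the matrix $(\Xi_kf_i)$ is a power series whose coefficients are vectors $(\xi f_1,\ldots,\xi f_q)$ with $\xi\in L$. These vectors span a subspace of $E^q$ of dimension at most $\rk(L|_E)$. So all minors of larger order vanish, and $\rk J\le\rk(L|_E)$. The claim is proved.

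\smallskip

For $t\in\Delta$ we put $s_k(t)=\log\big(\max_l t_l/t_k\big)\in[0,\infty]$ and $w_t=v_{s(t)}$. The map $t\mapsto s(t)$ is continuous, some coordinate of $s(t)$ is always zero, and $s_j(t)=\infty$ on $\Delta_j$. By Claim~2, $D_j$ is logarithmic at $w_t$ for all $t\in\Delta_j$.

\smallskip

{\it Claim 4.} There is $t\in\Delta$ such that $w_t(D_ja)\ge w_t(a)$ for all $j$ and all homogeneous $a\in A$.

\smallskip

Assume the contrary. By Claim~1 and compactness of $\Delta$, there are finitely many elements
$$
f_i=D_{j(i)}(a_i)/a_i\in E^*,\qquad i=1,\ldots,q,
$$
with $a_i$ homogeneous, such that the vector $\psi(t)=(w_t(f_1),\ldots,w_t(f_q))$ has a negative coordinate for every $t\in\Delta$. For $t\in\Delta_j$ the coordinates with $j(i)=j$ are non-negative. Hence the sets $\psi(\Delta_j)$ have no common point. For the same reason, the images of the facets under $\psi/\|\psi\|$ have no common point.

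We apply Claim~3. If $m>\rk(L|_E)+1$, the image of $\psi$ lies in finitely many affine subspaces of dimension at most $m-2$. If $m>\trdeg E$, the image of $\psi/\|\psi\|$ lies in finitely many spheres of dimension at most $m-2$. Both cases contradict Lemma~\ref{simplex}, and the claim follows.

\smallskip

Finally, let $a\in A$ be homogeneous and $V$ be the $L$-submodule generated by $a$. With $t$ as in Claim~4, we have $v(b)\ge w_t(b)\ge w_t(a)$ for all $b\in V$. Since $v$ was arbitrary, $V$ is finite dimensional by Lemma~\ref{bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{helly}]
Let $\DD=\{D_1,\ldots,D_m\}$ and $L=\Lie(\DD)\ne0$. The number $h$ does not increase when we pass to a subset of $\DD$. By induction on $m$ we may thus assume that $m>h$ and that all proper subsets generate finite-dimensional Lie algebras. Since $m\ge3$, this applies to pairs. So each $\ad D_i$ is locally finite on the generators of $L$, and hence on $L$. By Lemma~\ref{FK}, each $\hf_k=\Lie(\DD\setminus\{D_k\})$ acts locally finitely on $L$.

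\smallskip

{\it Step 1. Construction of a graded algebra.} Choose an $F$-basis $\eta_1,\ldots,\eta_r\in L$ of $FL$. Let $F_1\subseteq F$ be the subfield generated over $\KK$ by the coordinates of all elements of $L$ in this basis. For $\xi\in L$ and $\xi'=\sum c_i\eta_i\in L$ we have
$$
[\xi,\xi']=\sum\xi(c_i)\eta_i+\sum c_i[\xi,\eta_i],
$$
so $F_1$ is $L$-stable. Put $W=\bigoplus F_1\eta_i\supseteq L$, and let $W_0\subseteq W$ be the $F_1$-subspace of derivations vanishing on $F_1$. Both spaces are stable under brackets with $L$. The ideal $\nf=L\cap W_0$ is the kernel of the action of $L$ on $F_1$.

Let $y_1,\ldots,y_p$ be an $F_1$-basis of $W_0$ and $\omega=\eta_1\wedge\ldots\wedge\eta_r$. By the Leibniz rule, the actions of $L$ on $F_1$ and $W$ induce an action by derivations on
$$
B=\Sym_{F_1}\Big(\textstyle\bigwedge^r_{F_1}W\oplus W_0\Big)=F_1[\omega,y_1,\ldots,y_p].
$$
This action preserves the grading by the degree in $\omega$. Let $A$ be the image of the natural $L$-equivariant homomorphism $\Sym_\KK(\bigwedge^r_\KK L\oplus\nf)\to B$. It is a graded domain on which each $\hf_k$ acts locally finitely.

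\smallskip

{\it Step 2. The algebra $L$ acts locally finitely on $A$.} The field $E$ of Proposition~\ref{key} is contained in the purely transcendental extension $E'=F_1(y_1,\ldots,y_p)$. Viewed as $F_1$-derivations of $F$, the elements $y_i$ are linearly independent over $F$. So $p\le\trdeg(F/F_1)$ and $\trdeg E\le n$.

The rank of $L$ on $F_1$ is $\dim_{F_1}W/W_0=r-p$, and the $F_1$-derivations of $E'$ form a space of dimension $p$ over $E'$. Hence $\rk(L|_E)\le\rk(L|_{E'})\le r$. As $m>\min\{n,r+1\}$, Proposition~\ref{key} applies.

\smallskip

{\it Step 3. The ideal $\nf$ has finite codimension.} If $c$ is a coordinate of an element of $L$, then $c\,\omega\in A$ by Cramer's rule. By Step~2 there is a finite-dimensional $L$-submodule $V\subseteq F_1\omega$ containing $\omega$ and the elements $c\,\omega$ for all coordinates $c$ of the $D_j$ and of the $[\eta_i,\eta_k]$. The field $F_2=\KK(V/\omega)\subseteq F_1$ is $L$-stable. Therefore $\bigoplus F_2\eta_i$ is a Lie algebra containing $\DD$, and so $F_2=F_1$. It follows that the kernel of $L\to\mathfrak{gl}(V)$ acts trivially on $F_1$, that is, it lies in $\nf$.

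\smallskip

{\it Step 4. Conclusion.} Choose a finite-dimensional subspace $C\supseteq\DD$ with $L=C+\nf$. Let $\nf'$ be the ideal of $L$ generated by $\nf\cap(C+[C,C])$. Since $\nf$ is an $L$-submodule of $A$, Step~2 shows that $\nf'$ is finite dimensional. We have $[C,C]\subseteq C+\nf'$, so $C+\nf'$ is a subalgebra containing $\DD$. Thus $L=C+\nf'$ is finite dimensional.
\end{proof}

\begin{remark}
Theorem~\ref{helly} also applies to meromorphic vector fields on a connected complex manifold of dimension $d$, and to formal vector fields in $d$ variables. There it gives the bound $d+1$, which we do not claim to be optimal. If the rank is unrestricted, no bound exists, as the examples in infinitely many variables in \cite[Section~4]{CDR} show.
\end{remark}

\section{A criterion for arbitrary additive group actions}\label{s5}

We keep the operators $\pi_i$ and $\pi$, the normal completion $\overline X$ and the boundary valuations from the introduction.

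\begin{theorem}\label{main}
Let $\DD=\{D_1,\ldots,D_m\}$ be the infinitesimal generators of non-trivial $\GA$-actions $\alpha_1,\ldots,\alpha_m$ on a normal variety $X$ of dimension $n\ge2$. Let $r=\rk\Lie(\DD)$ and $h=\min\{n,r+1\}$. The following conditions are equivalent.
\begin{enumerate}[$(i)$]
\item The Lie algebra $L=\Lie(\DD)$ is finite dimensional.
\item Every subset of $\DD$ with at most $h$ elements generates a finite-dimensional Lie algebra.
\item For every boundary valuation $v$, the valuation $\pi^{h-1}(v)$ is fixed by $\pi_1,\ldots,\pi_m$.
\item For every boundary valuation $v$ there is $k\ge0$ such that $\pi^k(v)$ is fixed by $\pi_1,\ldots,\pi_m$.
\end{enumerate}
\end{theorem}

Let $G\subseteq\Aut(X)$ be the subgroup generated by the images $G_1,\ldots,G_m$ of the actions. For affine $X$, the algebraicity of $G$ in the next lemma is contained in \cite[Theorem~A]{KZ}. In general we use Ramanujam's theorem \cite{Ra}, which reads as follows. Suppose that each element of a subgroup of $\Aut(X)$ is joined to the identity by an irreducible algebraic family in the subgroup, and that injective algebraic families in the subgroup have bounded dimension. Then the subgroup is a connected algebraic group acting regularly on $X$, and every algebraic family in it is given by a morphism to this group.

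\begin{lemma}\label{algebraic}
If $L$ is finite dimensional, then $G$ is a connected linear algebraic group acting regularly on $X$ with orbits of dimension at most $r$.
\end{lemma}

\begin{proof}
Let $G$ act diagonally on $X^q$ and take $x\in X^q$. For each sequence $i_1,\ldots,i_p$ consider the morphism
$$
\AF^p\to X^q,\qquad(t_1,\ldots,t_p)\mapsto\alpha_{i_1}(t_1)\cdots\alpha_{i_p}(t_p)\,x .
$$
Its partial derivatives are values of $G$-conjugates of the $D_i$, and these conjugates lie in $L$ by \eqref{conj}. So the image has dimension at most $\dim L$, and at most $r$ if $q=1$. The closures of these images form a directed family of irreducible sets of bounded dimension. Hence one of them equals $\overline{Gx}$, and the same bounds hold for $\dim\overline{Gx}$.

Let $S$ parametrize an injective family in $G$. Since $S\times S$ is noetherian, there are $q$ and $x\in X^q$ such that $s\mapsto s\cdot x$ is injective. Thus $\dim S\le\dim L$, and Ramanujam's theorem applies. Every homomorphism from $\GA$ to an abelian variety is trivial, so $G$ is linear by Chevalley's structure theorem.
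\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $h\ge2$, conditions $(i)$ and $(ii)$ are equivalent by Theorem~\ref{helly}. Clearly $(iii)$ implies $(iv)$.

\smallskip

Assume $(iv)$, and let $v$ be a boundary valuation. By Lemma~\ref{pi}(2) all $D_i$ are logarithmic at $\pi^k(v)$. Then so are all elements of $L$, and $L$ is bounded at $\pi^k(v)$. Applying Lemma~\ref{transfer} repeatedly, we see that $L$ is bounded at $v$.

Take $f\in\KK(X)$. On $X$ the functions in $Lf$ have poles only along the polar divisors of $f$, with order at most one more than that of $f$. Along the boundary divisors their poles have bounded order as well. So $Lf$ lies in the space of sections of a divisor on $\overline X$, and it is finite dimensional. A derivation is determined by its values on a transcendence basis, and $(i)$ follows.

\smallskip

It remains to deduce $(iii)$ from $(i)$. Let $v$ be a boundary valuation and $w=\pi^{h-1}(v)$. By Lemma~\ref{algebraic}, $G$ is a connected linear algebraic group. A normal variety with an action of such a group has an equivariant completion \cite[Theorem~3]{Su}.

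\smallskip

{\it Claim.} On every $G$-equivariant completion $X'$ of $X$, the center of $w$ is $G$-stable and lies in $X'\setminus X$.

\smallskip

Let $Z_k$ be the center of $\pi^k(v)$ on $X'$. As $v$ has no center on $X$, the irreducible set $Z=\overline{GZ_0}$ lies in $X'\setminus X$. By semicontinuity all $G$-orbits in $X'$ have dimension at most $r$. Therefore
$$
\dim Z-\dim Z_0\le\min\{n-1,r\}=h-1 .
$$
Lemma~\ref{pi}(3) gives $Z_{k+1}=\overline{G_m\cdots G_1Z_k}$, so $Z_0\subseteq Z_1\subseteq\ldots\subseteq Z$. If $Z_{k+1}=Z_k$, then $Z_k$ is stable under every $G_i$ and equals $Z$. Thus $\dim Z_k$ increases strictly until $Z_k=Z$. We conclude that $Z_{h-1}=Z$, as claimed.

\smallskip

In particular, $w$ is non-trivial, so it is divisorial by Lemma~\ref{pi}(4). By the claim, blowing up the center of $w$ on an equivariant completion of $X$ gives another equivariant completion. By Lemma~\ref{zariski} we eventually reach one on which the local ring along the center is the valuation ring of $w$. This center is again $G$-stable, so $G$ preserves the valuation ring. As $w$ is discrete, it is $G$-invariant, and $(iii)$ follows from Lemma~\ref{pi}(1).
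\end{proof}

\section{Lie algebras generated by homogeneous vertical derivations}\label{s6}

In this section $K\subseteq K_0$ are fields of characteristic zero and $K$ is algebraically closed in $K_0$. The main cases are $K=\KK$, $K_0=\KK(X)^\TT$, and $K=K_0$ arbitrary. Let $M$ be a lattice. For $\beta\in\Hom(M,K_0)$ we define a $K_0$-derivation $\partial_\beta$ of $K_0[M]$ by $\partial_\beta(\chi^u)=\beta(u)\chi^u$. The homogeneous $K_0$-derivations of degree $e\in M$ are exactly the $\chi^e\partial_\beta$, and
\begin{equation}\label{bracket}
[\chi^e\partial_\beta,\chi^f\partial_\gamma]=\chi^{e+f}\partial_{\beta(f)\gamma-\gamma(e)\beta}.
\end{equation}

A nonzero derivation $D=\chi^e\partial_\beta$ is called \emph{toral} if $e=0$, \emph{isotropic} if $e\ne0$ and $\beta(e)=0$, and \emph{of root type} if $\beta(e)\ne0$. In the last case it has a unique expression
$$
D=\mu\,\partial_\rho\qquad\text{with}\qquad\mu=\mu(D)\in K_0^*\chi^e,\quad\rho=\rho(D)\in\Hom(M,K_0),\quad\rho(e)=-1 .
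$$
For a derivation $D_i$ we denote these data by $e_i$, $\mu_i$, $\rho_i$.

\begin{definition}
Let $D=\chi^e\partial_\beta$ and $D'=\chi^f\partial_\gamma$ be nonzero. The ordered pair $(D,D')$ is \emph{admissible} in the following three cases:
\begin{enumerate}[(a)]
\item $D$ is toral and $\beta(f)\in K$;
\item $D$ is isotropic and $\beta(f)=0$;
\item $D$ is of root type, and either $\rho(D)(f)\in\ZZ_{\ge0}$, or $D'$ is of root type with $\rho(D')=\rho(D)$.
\end{enumerate}
For derivations of root type we write $D_i\to D_j$ if $\rho_j(e_i)$ is a positive integer. A \emph{cycle} is a sequence $D_1\to\ldots\to D_s\to D_1$, and its \emph{weight} is $\mu_1\cdots\mu_s\in K_0[M]$.
\end{definition}

Note that $D_i\to D_j$ implies $\rho_i\ne\rho_j$. Repetitions in a cycle are allowed. Since every cycle splits into cycles without repetitions, only the latter need to be checked in the next theorem.

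\begin{theorem}\label{vertical}
Let $\DD$ be a finite set of nonzero homogeneous $K_0$-derivations of $K_0[M]$. The Lie algebra $\Lie_K(\DD)$ generated by $\DD$ over $K$ is finite dimensional if and only if every ordered pair in $\DD$ is admissible and the weight of every cycle in $\DD$ belongs to $K$.
\end{theorem}

\begin{remark}\label{compare}
Any two root derivations of a fan form an admissible pair. The weight of a cycle is $\prod\phi_i\cdot\chi^{\sum e_i}$. If the rays of the fan span the ambient space, then $\sum e_i=0$ exactly when the cycle is almost simple in the sense of \cite{ALS}; compare \eqref{elementary} below. So the cases $K=K_0$ and $K=\KK$ give the two parts of \cite[Theorem~5.1]{ALS}.

If the rays do not span, the equality $\sum e_i=0$ has to be added to the definitions in \cite{ALS}. Indeed, on $\AF^2\times\GM$ with coordinates $x,y,z$, the root derivations $zy\frac{\partial}{\partial x}$ and $x\frac{\partial}{\partial y}$ form a simple set, but they generate all $z^ky\frac{\partial}{\partial x}$ with $k\ge1$.
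\end{remark}

We begin the proof by explaining the admissibility condition.

\begin{lemma}\label{pairs}
A pair $(D,D')$ is admissible if and only if the derivations $(\ad D)^kD'$, $k\ge0$, span a finite-dimensional $K$-space.
\end{lemma}

\begin{proof}
If $D$ is toral, then $(\ad D)^kD'=\beta(f)^kD'$. The span is finite dimensional exactly when $\beta(f)$ is algebraic over $K$, that is, lies in $K$. In the other cases the degrees $f+ke$ are distinct, so we must decide when $(\ad D)^kD'=0$ for large $k$.

If $D$ is isotropic, the operator $T\colon\gamma\mapsto\gamma(e)\beta$ has square zero. By \eqref{bracket}, the linear form of $(\ad D)^kD'$ is $(\beta(f)-T)^k\gamma$. It vanishes for large $k$ if and only if $\beta(f)=0$.

Let $D=\mu\partial_\rho$ be of root type. Put $a=\rho(f)$ and write $\gamma=\gamma'+b\rho$ with $\gamma'(e)=0$. By \eqref{bracket} we have $(\ad D)^kD'=\mu^k\chi^f\partial_{\gamma_k}$, where
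$$
\gamma_k=a(a-1)\cdots(a-k+1)\,\gamma'+(a+1)a\cdots(a-k+2)\,b\rho .
$$
This vanishes for large $k$ if and only if $a\in\ZZ_{\ge0}$, or $a=-1$ and $\gamma'=0$. The latter condition says that $D'$ is of root type with $\rho(D')=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertical}]
Put $L=\Lie_K(\DD)$, and assume first that $L$ is finite dimensional. By Lemma~\ref{pairs}, all pairs of nonzero homogeneous elements of $L$ are admissible. We show by induction on $s\ge2$ that every cycle $D_1\to\ldots\to D_s\to D_1$ of elements of $L$ has weight in $K$. Put $a=\rho_1(e_2)\in\ZZ_{\ge0}$ and $b=\rho_2(e_1)\in\ZZ_{>0}$. Then
$$
D=[D_1,D_2]=\mu_1\mu_2\partial_\gamma,\qquad\gamma=a\rho_2-b\rho_1,\qquad\gamma(e_1)=b(a+1),\qquad\gamma(e_2)=-a(b+1).
$$

{\it Case 1.} Let $s=2$, so that $a>0$. If $a>b$, then $D$ is of root type with $\rho(D)=\gamma/(a-b)$. This gives $\rho(D)(e_2)<-1$, and $(D,D_2)$ is not admissible. By symmetry we conclude that $a=b$, so $\gamma(e_1+e_2)=0$. Since $(D,D_1)$ is admissible and $\gamma(e_1)$ is a nonzero integer, $D$ is toral and $\mu_1\mu_2\in K$.

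\smallskip

{\it Case 2.} Let $s>2$ and $a>0$. By Case~1 we have $\mu_1\mu_2\in K$, so $\rho_3(e_1)=-\rho_3(e_2)<0$. Admissibility forces $\rho_3=\rho_1$. Then $D_3,\ldots,D_s$ is a shorter cycle, and the induction hypothesis applies.

\smallskip

{\it Case 3.} Let $s>2$ and $a=0$. Then $D$ is of root type with $\rho(D)=\rho_1$ and $\mu(D)=-b\mu_1\mu_2$. As $\rho_3(e_2)>0=\rho_1(e_2)$, we have $\rho_3\ne\rho_1$. Hence $\rho_3(e_1)\ge0$ and $\rho_3(e_1+e_2)>0$. So $D,D_3,\ldots,D_s$ is a shorter cycle, and the induction hypothesis applies again.

\medskip

We turn to the converse. Let $D_1,\ldots,D_p$ be the elements of root type in $\DD$, and put $\mu^a=\mu_1^{a_1}\cdots\mu_p^{a_p}$ for $a\in\ZZ^p_{\ge0}$. Let $\mathcal U$ consist of $\partial_{\rho_1},\ldots,\partial_{\rho_p}$ and the remaining elements of $\DD$. Let $M_0\subseteq M$ be the subgroup generated by the degrees of the elements of $\DD$.

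By admissibility, every $\chi^f\partial_\beta\in\mathcal U$ satisfies $\beta(M_0)\subseteq K$, and $\beta(M_0)=0$ if $f\ne0$. So \eqref{bracket} gives
$$
[\mu^aU,\mu^bU']\in K\mu^{a+b}U+K\mu^{a+b}U'\qquad\text{for all } U,U'\in\mathcal U .
$$
Let $C$ be a nonzero multiple commutator of elements of $\DD$ in which $D_i$ occurs $a_i$ times, $i\le p$. Then $C$ is a $K$-linear combination of the derivations $\mu^aU$, $U\in\mathcal U$. In particular, $\deg C=\deg\mu^a+\deg U$ for some $U$. By Lemma~\ref{pairs}, each $\ad D_i$ is locally finite on $\DD$ and hence on $L$. So $(D_i,C)$ is admissible and $\rho_i(\deg C)\ge-1$. Thus there is a constant $c$, depending only on $\DD$, with
$$
\rho_i(\deg\mu^a)\ge-c\qquad\text{for all } i\le p .
$$

Dividing $\mu^a$ by weights of cycles as long as possible, we obtain $\mu^a\in K^*\mu^{a'}$, where the $D_i$ with $a'_i>0$ contain no cycle. We have $\deg\mu^{a'}=\deg\mu^a$, so the last inequality yields
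$$
a'_i\le c+\sum_{D_j\to D_i}\rho_i(e_j)\,a'_j .
$$
Order the indices with $a_i'>0$ so that all arrows go forward. Induction along this order bounds every $a'_i$ in terms of $\DD$. Hence $L$ lies in the $K$-span of finitely many derivations $\mu^{a'}U$.
\end{proof}

The next proposition shows that Demazure's type~A phenomenon persists. Its first part adapts the argument with potentials from \cite[Section~4]{ALS}.

\begin{proposition}\label{structure}
Assume that $L=\Lie_K(\DD)$ is finite dimensional. The elements of $\DD$ lying on cycles in $\DD$ generate a subalgebra $\ssf\cong\mathfrak{sl}_{r_1}(K)\oplus\ldots\oplus\mathfrak{sl}_{r_k}(K)$. The other non-toral elements of $\DD$ generate a nilpotent ideal $\nf$. Moreover, $L=\ssf\ltimes(\zf+\nf)$ for an abelian subalgebra $\zf$ commuting with $\ssf$.
\end{proposition}

\begin{proof}
Let $R$ be the set of forms $\rho(D)$, where $D\in\DD$ lies on a cycle. For a cycle $D_1\to\ldots\to D_s\to D_1$ and $\kappa\in R$, admissibility gives $\kappa(e_i)\ge\delta_{\kappa,\rho_{i+1}}-\delta_{\kappa,\rho_i}$, with indices taken modulo $s$. Both sides have sum zero over $i$, so
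\begin{equation}\label{elementary}
\kappa(e_i)=\delta_{\kappa,\rho_{i+1}}-\delta_{\kappa,\rho_i}.
\end{equation}
Thus $D_i$ determines $\rho_{i+1}$, and we regard $D_i$ as an edge from $\rho_i$ to $\rho_{i+1}$ in an oriented graph on $R$. Every edge lies on a closed oriented path, and such paths are cycles in $\DD$.

Choose a base vertex in each component. Let $z_\kappa$ be the product of the $\mu(D)$ along some oriented path from the base vertex to $\kappa$. Since weights of cycles lie in $K^*$, an edge from $\kappa$ to $\lambda$ is a $K^*$-multiple of $E_{\lambda\kappa}=z_\lambda z_\kappa^{-1}\partial_\kappa$. We define $E_{\lambda\kappa}$ by this formula whenever $\kappa$ and $\lambda$ are in the same component. Then \eqref{bracket} and \eqref{elementary} give
$$
[E_{\lambda\kappa},E_{\nu\tau}]=\delta_{\kappa\nu}E_{\lambda\tau}-\delta_{\tau\lambda}E_{\nu\kappa}.
$$
We obtain a representation of $\bigoplus\mathfrak{gl}_{r_i}(K)$, where the $r_i$ are the sizes of the components. The matrix units corresponding to the edges of a strongly connected graph generate $\mathfrak{sl}_{r_i}(K)$. These algebras are simple, and the first assertion follows.

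We use the notation from the proof of the converse in Theorem~\ref{vertical}. Among the derivations with degrees in $M_0$, the $\chi^u\partial_\beta$ with $\beta(M_0)=0$ span an abelian ideal. So a nonzero multiple commutator involves isotropic generators at most once. If a generator $D_i$ of root type lies on no cycle, its multiplicity $a_i=a'_i$ is bounded. Hence $\nf$ is nilpotent.

The toral generators span an abelian subalgebra $\mathfrak t$ normalizing $\ssf$. Since $\ssf$ is semisimple, $\ssf+\mathfrak t=\ssf\oplus\zf$, where $\zf$ is the center of $\ssf+\mathfrak t$. Then $\zf+\nf$ is a solvable ideal of $L=\ssf+\mathfrak t+\nf$, and it is complementary to $\ssf$.
\end{proof}

\section{Applications and examples}\label{s7}

\begin{corollary}
Let $X$ be an irreducible affine variety of dimension $n\ge2$. Finitely many connected algebraic subgroups of $\Aut(X)$ generate an algebraic subgroup if and only if every collection of at most $n$ of them does.
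\end{corollary}

\begin{proof}
By \cite[Theorem~A]{KZ}, connected algebraic subgroups generate an algebraic subgroup exactly when their Lie algebras generate a finite-dimensional Lie algebra. We apply Theorem~\ref{helly} to the union of bases of these Lie algebras.
\end{proof}

Now let $D_1,\ldots,D_m$ be locally nilpotent derivations of $\KK[x_1,\ldots,x_n]$, $n\ge2$. For $\overline X=\PP^n$ the only boundary valuation is $v=-\deg$. The functions $\deg_k=-\pi^k(v)$ are given on polynomials by
$$
\deg_0f=\deg f,\qquad\deg_{k+1}f=\max_{a\in\ZZ^m_{\ge0}}\deg_k\big(D_1^{a_1}\cdots D_m^{a_m}f\big).
$$
Only finitely many of the polynomials on the right are nonzero.

\begin{corollary}\label{affine}
Put $\delta=\max_i\deg_1x_i$ and $d=\max_i\deg_{n-1}x_i$. Then $d\le\delta^{n-1}$. The Lie algebra generated by $D_1,\ldots,D_m$ is finite dimensional if and only if the finite-dimensional space
$$
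V=\{f\in\KK[x_1,\ldots,x_n]\mid\deg_{n-1}f\le d\}
$$
is stable under $D_1,\ldots,D_m$. In this case every automorphism in the group $G$ generated by the $\exp(tD_i)$, $t\in\KK$, has degree at most $d$.
\end{corollary}

\begin{proof}
Since $-\deg_1$ is a valuation, we have $\deg_1f\le\delta\deg f$. The recursion then gives $\deg f\le\deg_kf\le\delta^k\deg f$. So $d\le\delta^{n-1}$ and $V$ is finite dimensional. As $V$ contains all $x_i$, the Lie algebra embeds in $\mathfrak{gl}(V)$ whenever $V$ is stable. Conversely, let the Lie algebra be finite dimensional. By Theorem~\ref{main} and Lemma~\ref{pi}(2), no $D_i$ increases $\deg_{n-1}$. Hence $V$ is stable under the $D_i$ and under $G$, which also gives the degree bound.
\end{proof}

The space $V$ is cut out by finitely many explicit linear equations in the space of polynomials of degree at most $d$. So Corollary~\ref{affine} decides finite-dimensionality for locally nilpotent derivations in any number of variables. For general rational vector fields, Theorem~\ref{helly} reduces the question to $n$ generators, but it does not by itself give a decision procedure.

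We conclude by showing that the numbers $h$ and $h-1$ in Theorem~\ref{main} are optimal for all $n\ge2$ and $1\le r\le n$.

\begin{example}
For $r=n$, consider on $\AF^n$ the derivations
$$
x_2\frac{\partial}{\partial x_1},\quad\ldots,\quad x_n\frac{\partial}{\partial x_{n-1}},\quad x_1^2\frac{\partial}{\partial x_n}.
$$
For $r<n$, consider on $\PP^r\times\AF^{n-r}$ the vector fields
$$
z_1\frac{\partial}{\partial z_0},\quad\ldots,\quad z_r\frac{\partial}{\partial z_{r-1}},\quad yz_0\frac{\partial}{\partial z_r},
$$
where $z_0,\ldots,z_r$ are homogeneous coordinates and $y$ is a coordinate on $\AF^{n-r}$. In both cases we have $h$ generators of $\GA$-actions, and their Lie algebra has rank $r$. They form a single cycle, of weight $x_1$ and $y$ respectively, and no proper subset contains a cycle. By Theorem~\ref{vertical} the whole set generates an infinite-dimensional Lie algebra, while every proper subset generates a finite-dimensional one. So $h$ cannot be lowered in condition $(ii)$.
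\end{example}

\begin{example}
Let $\delta\ge2$ and $D_i=x_{i+1}^\delta\frac{\partial}{\partial x_i}$ for $i=1,\ldots,r$ on $\AF^n$, where $x_{n+1}=1$. There is no cycle, so the Lie algebra is finite dimensional, and its rank is $r$. For $i\le r$ the recursion reads $\deg_{k+1}x_i=\max\{\deg_kx_i,\ \delta\deg_kx_{i+1}\}$. It gives $\deg_kx_1=\delta^{\min\{k,h-1\}}$. Hence $\pi^{h-2}(v)\ne\pi^{h-1}(v)$, and $h-1$ cannot be lowered in condition $(iii)$. For $r\ge n-1$ the group $G$ contains automorphisms of degree $\delta^{n-1}$, so the degree bound in Corollary~\ref{affine} is attained as well.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGL} I.~Arzhantsev, S.~Gaifullin, and V.~Lopatkin. On finite-dimensional homogeneous Lie algebras of derivations of polynomial rings. Izv. Math. 89 (2025); arXiv:2408.05627.

\bibitem{ALS} I.~Arzhantsev, A.~Liendo, and T.~Stasyuk. Lie algebras of vertical derivations on semiaffine varieties with torus actions. J. Pure Appl. Algebra 225 (2021); arXiv:1902.01523.

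\bibitem{AZ} I.~Arzhantsev and M.~Zaidenberg. Tits-type alternative for groups acting on toric affine varieties. Int. Math. Res. Not. 2022, no.~11, 8162--8195.

\bibitem{Be} V.~Berkovich. Spectral Theory and Analytic Geometry over Non-Archimedean Fields. Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{BG} R.~Bieri and J.~R.~J.~Groves. The geometry of the set of characters induced by valuations. J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem{CDR} M.~Chitayat, D.~Daigle, and A.~Regeta. Locally finite sets of derivations. arXiv:2606.08677.

\bibitem{CD} A.~M.~Cohen and J.~Draisma. From Lie algebras of vector fields to algebraic group actions. Transform. Groups 8 (2003), 51--68.

\bibitem{De} M.~Demazure. Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona. Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588.

\bibitem{En} R.~Engelking. Dimension Theory. North-Holland, 1978.

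\bibitem{Fa} B.~Farb. Group actions and Helly's theorem. Adv. Math. 222 (2009), 1574--1588.

\bibitem{Fe} S.~L.~Fernando. Lie algebra modules with finite-dimensional weight spaces. I. Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem{Ka} V.~Kac. Constructing groups associated to infinite-dimensional Lie algebras. In: Infinite Dimensional Groups with Applications, MSRI Publ. 4, Springer, 1985, 167--216.

\bibitem{KM} J.~Koll\'ar and S.~Mori. Birational Geometry of Algebraic Varieties. Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{KZ} H.~Kraft and M.~Zaidenberg. Algebraically generated groups and their Lie algebras. J. Lond. Math. Soc. (2) 109 (2024), no.~2, e12866.

\bibitem{Ra} C.~P.~Ramanujam. A note on automorphism groups of algebraic varieties. Math. Ann. 156 (1964), 25--33.

\bibitem{Su} H.~Sumihiro. Equivariant completion. J. Math. Kyoto Univ. 14 (1974), 1--28.

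\bibitem{Za} M.~Zaidenberg. Locally finite solvable Lie algebras of derivations. arXiv:2604.02864.

\bibitem{Pl} An algorithmic criterion for finite-dimensionality of Lie algebras of planar polynomial vector fields. Preprint, arXiv:2612.26469.

\end{thebibliography}

\end{document}
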